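\documentclass[letterpaper, reqno, 11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Quadratic bounds for pairwise touching cylinders in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Littlewood asked how many infinite circular cylinders can touch one another in $\RR^3$. Solymosi and Zahl proved that in $\RR^d$ this number is at most exponential in $d$. We obtain quadratic bounds, for cylinders of arbitrary radii, under a non-degeneracy assumption on the axes. If the Pl\"ucker vectors of the axes are in linearly general position and $d\geq 27$, then there are at most $\binom{d+2}{2}+2$ cylinders. A bound $O(d^2)$ holds under much weaker assumptions of the same kind. The proof extracts linear relations from the signature of the touching condition, and then applies linear analogues of the theorems of Pl\"unnecke and Kneser.
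\end{abstract}

\section{Introduction}
Two infinite circular cylinders \emph{touch} if the distance between their axes is the sum of their radii. Littlewood \cite{Littlewood} asked whether seven unit cylinders in $\RR^3$ can touch pairwise, and Boz\'oki, Lee, and R\'onyai \cite{BLR} showed that they can. The upper bound was lowered to 24 by Bezdek \cite{Bezdek}, to 18 by Koizumi \cite{Koizumi}, to 10 by Dillon, Koizumi, and Luo \cite{DKL}, and to 9 by H\"ofer \cite{Hofer}. Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer \cite{KLMRS} recently gave a computer-assisted proof that the answer is 7, and that at most 10 cylinders of arbitrary radii can touch pairwise.

Much less is known in higher dimensions. There are $2d-2$ mutually touching unit cylinders in $\RR^d$ \cite{DKL}. Solymosi and Zahl \cite{SZ} proved the upper bounds $4d\cdot 7^{2d-3}$ for unit cylinders and $20(d+1)\cdot 7^{2d-2}$ for arbitrary radii, and Li \cite{Li} extended their finiteness theorem to equidistant flats.

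We replace the exponential bounds by quadratic ones when the axes do not concentrate in a linear section of the Grassmannian. The line through $p$ with direction $u$ has the \emph{Pl\"ucker vector} $(u,u\wedge p)$. This vector is defined up to scaling and lies in a space of dimension $\binom{d+1}{2}$. Throughout the paper we write
\[
N=\binom{d+2}{2}.
\]

\begin{thm}\label{independentThm}
Let $C$ be a set of mutually touching cylinders (with arbitrary radii) in $\RR^d$. Let $g$ be an integer with $2g>N+3d+4$, and suppose that every set of at most $g$ of the axes has linearly independent Pl\"ucker vectors. Then
\begin{equation}\label{mainBound}
|C|\leq N+\frac{(N-g)^2}{2g-N-3d-4}.
\end{equation}
In particular, if $d\geq 27$ and the axes are in linearly general position, meaning that $g=\binom{d+1}{2}$ is allowed, then
\[
|C|\leq \binom{d+2}{2}+2.
\]
\end{thm}

\begin{thm}\label{concentrationThm}
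Let $0<\varepsilon\leq 1/2$ and $d\geq 4/\varepsilon$. Let $C$ be a set of mutually touching cylinders (with arbitrary radii) in $\RR^d$, no two of which are parallel. Suppose that every linear subspace of dimension at most $(\frac12+\varepsilon)N$ contains the Pl\"ucker vectors of at most $m$ of the axes. Then
\[
|C|\leq \frac{14m}{\varepsilon}+\frac{2N}{\varepsilon^2}.
\]
\end{thm}

Theorem \ref{concentrationThm} can also be read as a structure theorem for arbitrary sets of mutually touching, non-parallel cylinders. Either $|C|\leq 4N/\varepsilon^2$, or a proportion $\varepsilon/28$ of the axes lie in a linear section of about half the full dimension.

The statement one would like is $|C|=O(d^2)$ with no assumption on the axes. We do not prove this. For families that violate the assumptions above, our theorems do not improve on \cite{SZ}; Remark \ref{obstructionRem} explains where the argument stops. We also do not claim that the bounds are attained.

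The number $N$ is Blokhuis's bound \cite{Blokhuis} for two-distance sets of points. The usual polynomial method does not apply to cylinders, because the polynomial that detects touching also vanishes on the diagonal. Following H\"ofer \cite{Hofer}, we regard that polynomial as a bilinear form for which a touching family spans an isotropic subspace. In $\RR^3$, H\"ofer shows by a dimension count that the spanning vectors are linearly independent. We allow linear dependencies, and instead show that the space of dependencies grows very little when it is multiplied by the coordinates of the directions. Tools from additive combinatorics then bound its dimension.

\section{The touching condition as a bilinear form}\label{formSection}
We describe a cylinder by a triple $(u,p,r)$. Here $u$ is a unit vector along the axis, $p\perp u$ is a point of the axis, and $r$ is the radius. Put $\omega=u\wedge p$. For two cylinders $w=(u,p,r)$ and $w'=(u',p',r')$, write
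\[
c=u\cdot u',\qquad x=p\cdot u',\qquad y=u\cdot p',\qquad q=p\cdot p',
\]
and define
\begin{equation}\label{defnG}
G(w,w')=(1-c^2)\big(|p-p'|^2-(r+r')^2\big)-x^2-y^2-2cxy.
\end{equation}
The Gram determinant of $u,u',p-p'$ is $(1-c^2)|p-p'|^2-x^2-y^2-2cxy$. If the axes are not parallel, this is $1-c^2$ times their squared distance. Thus $G$ is the touching polynomial of \cite{SZ}, written in different coordinates. We will use the following facts.
\begin{itemize}
\item If $w$ and $w'$ touch and are not parallel, then $G(w,w')=0$.
\item If $w$ and $w'$ are parallel, then $c^2=1$ and $x=y=0$, so $G(w,w')=0$. This includes the case $w=w'$.
\item Put $\beta=|p|^2-r^2$ and $M=\beta(I-u\otimes u)-p\otimes p$, and define $\beta'$, $M'$ likewise. Then
\begin{equation}\label{expansion}
\begin{split}
G(w,w')={}&2\langle u\otimes\omega,\,u'\otimes\omega'\rangle+2\langle r\,u\otimes u,\,r'\,u'\otimes u'\rangle\\
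&-2p\cdot p'-2rr'+\langle M,u'\otimes u'\rangle+\langle M',u\otimes u\rangle .
\end{split}
\end{equation}
\end{itemize}
To check \eqref{expansion}, substitute $|p-p'|^2-(r+r')^2=\beta+\beta'-2q-2rr'$ into \eqref{defnG}. This gives
\[
G=2c(cq-xy)+2c^2rr'-2q-2rr'+\big[\beta(1-c^2)-x^2\big]+\big[\beta'(1-c^2)-y^2\big].
\]
Now use $\langle\omega,\omega'\rangle=cq-xy$ and $\langle M,u'\otimes u'\rangle=\beta(1-c^2)-x^2$.

\section{The space of dependencies}\label{dependencySection}
Let $X$ be a finite set of mutually touching cylinders $w_i=(u_i,p_i,r_i)$. We regard $\RR^X$ as an algebra under pointwise multiplication, with the standard inner product. If $A,B\subset\RR^X$ are subspaces, then $AB$ denotes the span of all products $ab$ with $a\in A$ and $b\in B$. The \emph{support} of $A$ is the set of points at which some element of $A$ is non-zero.

Each coordinate of $u$, $p$, or $\omega$ is a function on $X$, and so is $r$. Define four subspaces of $\RR^X$:
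\begin{itemize}
\item $U$ is spanned by the coordinates of $u$;
\item $R$ is spanned by the coordinates of $u$ and of $\omega$;
\item $H=UU$, which contains the constant function $|u|^2=1$;
\item $E$ is spanned by $H$, the coordinates of $p$, and $r$.
\end{itemize}
Since $i\mapsto z\cdot u_i$ has no zeros for generic $z\in\RR^d$, the space $U$ is spanned by functions without zeros.

The next lemma is the only place where we use that the cylinders touch. Its proof is a positivity argument in the spirit of \cite{Blokhuis} and \cite{Hofer}.

\begin{lem}\label{inclusionLem}
We have $UR\subset E$.
\end{lem}
\begin{proof}
Let $\lambda\in E^\perp$, so that $\sum\lambda_i u_i\otimes u_i=0$, $\sum\lambda_ip_i=0$, and $\sum\lambda_ir_i=0$. We have $G(w_i,w_j)=0$ for all $i,j\in X$, including $i=j$. Multiply by $\lambda_i\lambda_j$ and sum. The last four terms of \eqref{expansion} contribute zero, and therefore
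\[
\Big\Vert\sum_i\lambda_i\,u_i\otimes\omega_i\Big\Vert^2+\Big\Vert\sum_i\lambda_ir_i\,u_i\otimes u_i\Big\Vert^2=0.
\]
Hence $\lambda$ is orthogonal to every coordinate of $u\otimes\omega$. These coordinates and $H$ span $UR$, so $E^\perp\subset (UR)^\perp$.
\end{proof}

For $Y\subset X$, let $\rho(Y)$, $h(Y)$, and $\eta(Y)$ be the dimensions of the restrictions to $Y$ of $R$, $H$, and $E$, respectively. Thus $\rho(Y)$ is the dimension of the span of the Pl\"ucker vectors of $Y$. Define
\[
\delta=d+1,\qquad e(Y)=\eta(Y)-\rho(Y),\qquad K(Y)=\{\lambda\in E^\perp\colon \lambda\text{ vanishes outside }Y\}.
\]
For a subspace $L\subset\RR^X$, put $\partial L=\dim LU-\dim L$. Since $U$ contains a function without zeros, we have $\partial L\geq 0$.

\begin{cor}\label{rankCor}
For every $Y\subset X$ we have
\begin{equation}\label{ranks}
\rho(Y)\leq\eta(Y)\leq h(Y)+\delta\leq N,
\end{equation}
and
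\begin{equation}\label{smallGrowth}
\dim K(Y)=|Y|-\eta(Y),\qquad \partial K(Y)\leq e(Y).
\end{equation}
\end{cor}
\begin{proof}
By Lemma \ref{inclusionLem}, multiplication by an element of $U$ without zeros maps $R$ injectively into $E$, and this remains true after restriction to $Y$. This proves the first inequality in \eqref{ranks}. The others follow from the definition of $E$ and from $\dim H\leq\binom{d+1}{2}=N-\delta$.

The formula for $\dim K(Y)$ is immediate. The elements of $K(Y)U$ vanish outside $Y$, and they are orthogonal to $R$ by Lemma \ref{inclusionLem}. Hence $\dim K(Y)U\leq|Y|-\rho(Y)$.
\end{proof}

Since $|X|\leq N+\dim K(X)$, our task is to bound the dimension of $K(X)$.

\section{Pl\"unnecke, Kneser, and their consequences}
We need an upper and a lower bound for the dimension of a product. The upper bound is a variant of Petridis's proof \cite{Petridis} of Pl\"unnecke's inequality. Versions for subspaces of an algebra appear in the work of Lecouvey \cite{Lecouvey} and Beck and Lecouvey \cite{BL}. We include the proof of the form that we use.

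\begin{lem}\label{petridisLem}
Let $t\geq0$, and let $L$ maximize $t\dim L-\partial L$ among all subspaces of $K(X)$. Then
\[
\dim LH-\dim L\leq(2+t)\,\partial L.
\]
\end{lem}
\begin{proof}
Maximality says that
\begin{equation}\label{maximality}
\dim LU-\dim L'U\leq(1+t)(\dim L-\dim L')\qquad\text{for every subspace }L'\subset L.
\end{equation}
Let $v_1,\dots,v_k$ be functions without zeros that span $U$, and let $U_j$ be the span of the first $j$ of them. For $j\geq 2$, put $L'_j=\{f\in L\colon fv_j\in LU_{j-1}\}$. Then
\[
\dim LU_j-\dim LU_{j-1}=\dim L-\dim L'_j.
\]
The space $L'_jUv_j$ is contained in both $LUv_j$ and $LUU_{j-1}$. Together with \eqref{maximality}, this gives
\[
\dim LUU_j-\dim LUU_{j-1}\leq\dim LU-\dim L'_jU\leq(1+t)(\dim LU_j-\dim LU_{j-1}).
\]
Summing over $2\leq j\leq k$, we obtain $\dim LH-\dim LU\leq(1+t)\,\partial L$. Now add $\partial L$ to both sides.
\end{proof}

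The lower bound is Kneser's theorem for pointwise products, due to Mirandola and Z\'emor \cite[Theorem 3.3]{MZ}. We state the real case.

\begin{thm}\label{kneserThm}
Let $Y$ be a non-empty finite set, and let $A,B\subset\RR^Y$ be subspaces with support $Y$. Let $S=\{f\in\RR^Y\colon fAB\subset AB\}$. Then
\[
\dim AB\geq\dim A+\dim B-\dim S.
\]
\end{thm}

Combining the two bounds gives the following.

\begin{cor}\label{blockCor}
Let $t$ and $L$ be as in Lemma \ref{petridisLem}, and let $Y$ be the support of $L$. Then
\begin{equation}\label{comparison}
\partial L+t\big(\dim K(Z)-\dim L\big)\leq e(Z)\qquad\text{whenever }Y\subset Z\subset X.
\end{equation}
Moreover, there is a partition of $Y$ into non-empty blocks $Y_1,\dots,Y_s$ with the following property. Let $L_a$ be the restriction of $L$ to $Y_a$, extended by zero. Let $\nu$ be the dimension of the space of linear functionals on $H$ defined by the elements of $L_1\oplus\dots\oplus L_s$. Then
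\begin{equation}\label{blockIneq}
\nu+\sum_{a=1}^s\big(h(Y_a)-1\big)\leq(2+t)\min\{e(Y),e(X)\}.
\end{equation}
\end{cor}
\begin{proof}
Inequality \eqref{comparison} follows by comparing $L$ with $K(Z)$ and using \eqref{smallGrowth}. Since $L\subset K(Z)$, it implies $\partial L\leq\min\{e(Y),e(X)\}$. If $L=0$ we take $s=0$, so suppose that $L\neq0$.

The set $\{f\in\RR^Y\colon fLH\subset LH\}$ is a subalgebra of $\RR^Y$ containing $1$. It therefore consists of all functions that are constant on the blocks of some partition $Y_1,\dots,Y_s$. We have $LH=\bigoplus_a L_aH$, and the only functions on $Y_a$ that preserve $L_aH$ are the constants. Applying Theorem \ref{kneserThm} on each block gives
\[
\dim LH\geq\sum_a\dim L_a+\sum_a\big(h(Y_a)-1\big).
\]
The natural map $\bigoplus_aL_a\to H^*$ has rank $\nu$. Its kernel contains $L$, because $L\perp E$ and $H\subset E$. Hence $\sum_a\dim L_a\geq\dim L+\nu$, and \eqref{blockIneq} follows from Lemma \ref{petridisLem}.
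\end{proof}

\section{Proofs of the quadratic bounds}
The assumptions of Theorems \ref{independentThm} and \ref{concentrationThm} pass to subsets, so we may suppose that $C$ is finite.

\begin{proof}[Proof of Theorem \ref{independentThm}]
Take $X=C$, and put $k=\dim K(X)$. We have $|C|\leq N+k$, so we may assume that $k>0$. By the assumption on the axes and \eqref{ranks}, every $Z\subset X$ satisfies
\begin{equation}\label{girth}
\eta(Z)\geq\rho(Z)\geq\min\{|Z|,g\},\qquad h(Z)\geq\min\{|Z|,g\}-\delta.
\end{equation}

Put $t=e(X)/k$. The quantity $t\dim L-\partial L$ vanishes for $L=0$, and it is non-negative for $L=K(X)$ by \eqref{smallGrowth}. It therefore has a non-zero maximizer $L$. Apply Corollary \ref{blockCor} to $L$. Since $K(Y)\neq0$, we have $|Y|>g$ by \eqref{girth}. Hence $e(Y)\leq\eta(Y)-g\leq N-g$ and $e(X)\leq N-g$, and \eqref{blockIneq} gives
\begin{equation}\label{upper}
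\nu+\sum_a\big(h(Y_a)-1\big)\leq 2\big(\eta(Y)-g\big)+\frac{(N-g)^2}{k}.
\end{equation}

We next bound the left side from below. Call the block $Y_a$ \emph{free} if
\[
h(Y_1\cup\dots\cup Y_a)-h(Y_1\cup\dots\cup Y_{a-1})=h(Y_a),
\]
and let $f$ be the number of free blocks. For every other block this difference is at most $h(Y_a)-1$, so
\begin{equation}\label{freeCount}
f+\sum_a\big(h(Y_a)-1\big)\geq h(Y).
\end{equation}
Let $W_a\subset H^*$ be the span of the evaluations at points of $Y_a$. If $Y_a$ is free, then $W_a$ meets $W_1+\dots+W_{a-1}$ trivially. Thus the sum of the spaces $W_a$ over the free blocks is direct. It follows that $\nu$ is at least the number of free blocks for which $L_a$ is not orthogonal to $H$.

We claim that at most $2\delta+1$ free blocks satisfy $L_a\perp H$. Each such block has $|Y_a|\geq h(Y_a)+1$, since $L_a\neq0$. If the claim were false, we could form two disjoint sets $Z$ and $Z'$, each a union of $\delta+1$ such blocks. Then $|Z|-h(Z)>\delta$, so \eqref{girth} forces $|Z|>g$ and $h(Z)\geq g-\delta$. The same holds for $Z'$. By directness,
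\[
N-\delta\geq h(Z\cup Z')=h(Z)+h(Z')\geq 2g-2\delta,
\]
which contradicts $2g>N+3d+4$. This proves the claim, and hence $\nu\geq f-2\delta-1$.

By \eqref{freeCount} and \eqref{ranks}, the left side of \eqref{upper} is now at least $h(Y)-2\delta-1\geq\eta(Y)-3\delta-1$. Therefore
\[
\frac{(N-g)^2}{k}\geq 2g-\eta(Y)-3\delta-1\geq 2g-N-3d-4,
\]
and \eqref{mainBound} follows.

Finally, for $g=\binom{d+1}{2}$ the fraction in \eqref{mainBound} equals $2(d+1)^2/(d^2-7d-10)$. When $d\geq27$, its denominator is positive and its value is less than $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concentrationThm}]
Put $n=|C|$ and $g=(\frac12+\varepsilon)N$. The assumption $d\geq4/\varepsilon$ gives
\begin{equation}\label{dLarge}
\delta+1\leq\varepsilon N/2.
\end{equation}
Choose $X\subset C$ to maximize $|X|-\frac{n}{2N}h(X)$. Comparing $X$ with $C$ and with the subsets of $X$, we find that
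\begin{equation}\label{core}
|X|\geq\frac n2,\qquad\text{and}\qquad |X\setminus Z|\geq\frac{n}{2N}\big(h(X)-h(Z)\big)\quad\text{for all }Z\subset X.
\end{equation}
If $\rho(X)\leq g$, then $n\leq2|X|\leq 2m$ and we are done. So assume that $\rho(X)>g$, and write $e=e(X)$. By \eqref{ranks},
\begin{equation}\label{eBound}
e\leq h(X)+\delta-g\leq\big(\tfrac12-\varepsilon\big)N.
\end{equation}

Apply Corollary \ref{blockCor} to $X$ with $t=\varepsilon$. By \eqref{comparison}, we have $|Y|\geq\dim L\geq\dim K(X)-e/\varepsilon$. Hence
\begin{equation}\label{outsideY}
|X\setminus Y|\leq\eta(X)+e/\varepsilon\leq N/\varepsilon.
\end{equation}
Let $Y_0$ be the union of the blocks with one element. The space $\bigoplus_aL_a$ contains every function supported on $Y_0$, so $\nu\geq h(Y_0)$. We call $Y_0$ and the blocks with at least two elements \emph{pieces}. From \eqref{blockIneq} and \eqref{eBound} we get
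\begin{equation}\label{pieces}
h(Y_0)+\sum_{a\geq1,\ |Y_a|\geq2}\big(h(Y_a)-1\big)\leq(2+\varepsilon)e<N.
\end{equation}
No two axes are parallel, so each block in this sum has $h(Y_a)\geq2$. Consequently, the values of $h$ on the pieces add up to less than $2N$.

Call a piece \emph{small} if its value of $h$ is at most $g-\delta$, and \emph{large} otherwise. By \eqref{dLarge} we have $g-\delta\geq N/2+1$. Thus \eqref{pieces} shows that there is at most one large piece. Let $Z$ be that piece if it exists, and let $Z=\emptyset$ otherwise.

Divide the small pieces into as few groups as possible, so that within each group the values of $h$ add up to at most $g-\delta$. Any two groups together have a total greater than $N/2$, so there are at most $7$ groups. By \eqref{ranks}, the union of each group has $\rho\leq g$, and so it contains at most $m$ cylinders. Together with \eqref{outsideY}, this gives
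\begin{equation}\label{fewOutside}
|X\setminus Z|\leq 7m+N/\varepsilon.
\end{equation}

It remains to show that $|X\setminus Z|\geq\varepsilon n/2$. If $Z=\emptyset$, this follows from \eqref{core}. Otherwise, \eqref{pieces} and \eqref{eBound} give
\[
h(Z)-1\leq(2+\varepsilon)e\leq2\big(h(X)+\delta-g\big)+\varepsilon N/2.
\]
Using $h(X)\leq N-\delta$ and \eqref{dLarge}, we deduce that
\[
h(X)-h(Z)\geq 2g-h(X)-2\delta-1-\frac{\varepsilon N}{2}\geq\frac{3\varepsilon N}{2}-\delta-1\geq\varepsilon N.
\]
So $|X\setminus Z|\geq\varepsilon n/2$ by \eqref{core}. Comparing this with \eqref{fewOutside} gives $n\leq14m/\varepsilon+2N/\varepsilon^2$.
\end{proof}

\begin{rem}\label{obstructionRem}
Both proofs need $\dim R$ to exceed half of $\dim E$. Some restriction of this kind is unavoidable in an argument that uses only Lemma \ref{inclusionLem}. Indeed, take any large finite set of rulings of a rational normal scroll of degree $d-1$ in general position with respect to the hyperplane at infinity. Up to a common factor, both $U$ and $R$ are then the space of polynomials of degree at most $d-1$ in the parameter of the ruling. So $UR=H$ has dimension $2\dim R-1$, however many lines we take. A quadratic bound for all touching families would therefore have to use the equations $G(w_i,w_j)=0$ beyond Lemma \ref{inclusionLem}.
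\end{rem}

\end{document}
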